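# The classification of graded super-compact Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fioresi and Gavarini call a graded real form *super-compact* if it embeds in the unitary Lie superalgebra of a positive definite Hermitian form. They study this notion for simple contragredient Lie superalgebras. We classify the graded super-compact forms of all finite-dimensional complex Lie superalgebras, together with their unitary modules. We also classify the connected super-compact supergroups with simple Lie superalgebra. In the simple case, the classification corrects both the existence and the uniqueness statement of Fioresi and Gavarini.

## 1. Introduction

All algebras and modules are complex and finite-dimensional. Ideals and submodules are graded.

### Definitions

A *graded real structure* on a Lie superalgebra $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is an antilinear automorphism $\omega$ with $\omega^2=1$ on $\mathfrak g_0$ and $\omega^2=-1$ on $\mathfrak g_1$.

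Let $V=V_0\oplus V_1$ be an orthogonal sum of Hilbert spaces, with parity operator $P$. Then $\mathfrak{gl}(V)$ has the graded real structure
$$\omega_V(A)=-A^*\quad(A\text{ even}),\qquad \omega_V(X)=X^*P\quad(X\text{ odd}).$$
In block form,
$$\omega_V\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}-a^*&-c^*\\ b^*&-d^*\end{pmatrix}.$$

A module $\rho:\mathfrak g\to\mathfrak{gl}(V)$ is *$\omega$-unitary* if $\rho\omega=\omega_V\rho$ for some such inner product. Physicists call these *grade star* representations. They are completely reducible. A module $V$ is $\omega$-unitary if and only if its parity reverse $\Pi V$ is $\omega^{-1}$-unitary.

We call $\omega$ *super-compact* if there is a faithful $\omega$-unitary module. This is the graded case of the definition in [FG, §5.2]. Indeed, by [FG, §4.4] the unitary functor there consists of the fixed points of the conjugation induced by $\omega_V^{\pm1}$, and the sign is absorbed by $\Pi$. Testing on even fixed points and on the points $\xi\otimes x+\tilde\xi\otimes\omega x$ shows that a homomorphism preserves fixed-point functors exactly when it intertwines the real structures.

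### Previous results

- Graded real structures on simple Lie superalgebras were classified by Serganova [Se]. Pellegrini [Pe] pointed out the existence of those with compact even part.
- Theorem B(a) of [FG] states that every simple contragredient Lie superalgebra (with $a$ real for $D(2,1;a)$) has a graded super-compact structure, unique up to inner automorphisms. Theorem C states the same for simply connected supergroups.
- Grade star representations were studied for $\mathfrak{osp}(1|2)$ and $\mathfrak{sl}(2|1)$ by Scheunert, Nahm and Rittenberg [SNR], for $\mathfrak{osp}(3|2)$ and $D(2,1;a)$ by Van der Jeugt [VdJ], and for $\mathfrak{gl}(m|1)$ and $\mathfrak{osp}(2|2n)$ by Gould and Zhang [GZ].
- For *standard* real structures ($\omega^2=1$), Azam and Neeb [AN] described the structure of arbitrary Lie superalgebras with a faithful unitary module. I know of no graded counterpart of their work. Standard structures are not considered below.

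### Results

Every $D(2,1;a)$ with real $a\neq0,-1$ is isomorphic to one with $a\ge1$. We count $D(2,1;1)$ as $\mathfrak{osp}(4|2)$, and $\mathfrak{osp}(2|2)$ as $\mathfrak{sl}(2|1)$. A *block* is one of
$$\mathfrak{sl}(m|n)\ (m\ge n\ge1,\ m\ge2),\qquad \mathfrak{osp}(m|2n)\ (m,n\ge1),\qquad D(2,1;k)\ (k=2,3,\dots),\qquad \mathfrak e_2,\ \mathfrak e_3.$$
Here $\mathfrak e_j$ is a perfect central extension of $\mathfrak{psl}(2|2)$ with $j$-dimensional centre. Section 3 defines $\mathfrak e_j$ and a graded real structure $\omega_+$ on each block.

The algebras $\mathfrak{sl}(m|n)$, including $\mathfrak{sl}(1|1)$, and $\mathfrak{osp}(2|2n)$ have a standard $\mathbb Z$-grading in degrees $-1,0,1$. Let $D$ denote the grading derivation.

**Theorem 1.** *Let $\omega$ be a graded real structure on an arbitrary Lie superalgebra $\mathfrak g$. Then $\omega$ is super-compact if and only if*
$$\mathfrak g\cong\mathfrak l\oplus\big(\mathfrak a\ltimes(\mathfrak c\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_r)\big),$$
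*where all pieces are $\omega$-stable and the following hold.*

1. *$\mathfrak l$ is a semisimple Lie algebra and $\mathfrak l^\omega$ is compact.*
2. *Each $\mathfrak s_i$ is a block, with the structure $\omega_+$ or $\omega_+^{-1}$.*
3. *$\mathfrak c$ is the subalgebra of some $\mathfrak{sl}(1|1)^N$, with $\omega_{\mathbb C^{1|1}}$ on each factor, generated by an $\omega$-stable odd subspace.*
4. *$\mathfrak a$ is an abelian Lie algebra. It acts on each $\mathfrak s_i$ and each factor $\mathfrak{sl}(1|1)$ by multiples of $D$ (by zero where $D$ is undefined), and it preserves $\mathfrak c$. Elements of $\mathfrak a^\omega$ act by imaginary multiples.*

**Corollary 2.** *A Lie superalgebra with zero centre has a graded super-compact structure if and only if it is a direct sum of simple Lie algebras and of $r\ge0$ algebras from the list*
$$\mathfrak{sl}(m|n)\ (m>n\ge 1),\qquad\mathfrak{osp}(m|2n)\ (m,n\geq 1),\qquad D(2,1;k)\ (k=2,3,\dots).$$
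*It then has exactly $2^r$ such structures up to inner automorphisms.*

**Theorem 3.** *Up to isomorphism and parity change, the nontrivial simple $\omega_+$-unitary modules are as follows. In the second and third rows, $k\ge1$ is arbitrary.*

| $\mathfrak g$ | modules |
|---|---|
| $\mathfrak{sl}(m\vert n)$, $m\ge n\ge2$ | $\mathbb C^{m\vert n}$ and its dual |
| $\mathfrak{sl}(m\vert 1)$, $m\ge2$ | $S^k\mathbb C^{m\vert 1}$ and its dual; for $m=2$ also four-dimensional modules $K_s$, $0<s<1$ |
| $\mathfrak{osp}(1\vert 2n)$ | $S^k\mathbb C^{2n}\oplus S^{k-1}\mathbb C^{2n}$ |
| $\mathfrak{osp}(m\vert 2n)$, $m\ge2$, $(m,n)\ne(2,1)$ | $\mathbb C^{m\vert 2n}$; for $\mathfrak{osp}(3\vert 2)$ also one module of dimension $4\vert 4$ |
| $D(2,1;a)$, $a>1$ | one module, of dimension $(2a+2)\vert 2a$, if $a\in\mathbb Z$; otherwise none |
| $\mathfrak{psl}(n\vert n)$, $F(4)$, $G(3)$ | none |

Call a complex Lie supergroup *super-compact* if it is isomorphic to a closed subsupergroup of some $GL(V)$ that is stable under the real structure given by $g\mapsto(g^*)^{-1}$ and $\omega_V$.

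**Theorem 4.** *The connected super-compact supergroups whose Lie superalgebra is simple with nonzero odd part are:*

- *$SL(m|n)$ for $m>n\ge2$;*
- *$SL(m|1)/\mu_d$ for $m\ge3$ and $d\mid m-1$, where $\mu_d$ is the group of scalar $d$-th roots of unity;*
- *$SL(2|1)$ and its finite covers;*
- *the identity component of $OSp(m|2n)$, and its double cover when $(m,n)=(3,1)$;*
- *the supergroup of type $D(2,1;k)$, $k=2,3,\dots$, with even part $SL_2^3/\langle(-1,(-1)^k,(-1)^{k-1})\rangle$.*

*Only for $\mathfrak{osp}(1|2n)$ and $\mathfrak{osp}(3|2)$ is the simply connected supergroup super-compact.*

**What is new.** To my knowledge, Theorems 1 and 4 and Corollary 2 are new, as is Theorem 3 outside the families treated in [SNR, VdJ, GZ]. I claim no novelty for Theorem 3 in those families. They are reproved here by a uniform method.

**Relation to [FG].** Theorem B(a) and the graded part of Theorem C of [FG] are not correct as stated. Existence fails for $\mathfrak{psl}(n|n)$, $F(4)$, $G(3)$ and all but countably many $D(2,1;a)$. Where existence holds and $\mathfrak g_1\ne0$, there are two inner classes.

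The proof in [FG] asserts that the Hermitian form built from $(x,\omega y)$ is positive definite on the adjoint module. But the Cartan element dual to an isotropic root is a null vector for this form. The weaker statement that a graded structure with compact *even part* exists is true, and is contained in Lemma 6.

## 2. Odd operators

**Lemma 5.** *Let $X,Y$ be odd operators on $V$.*

(a) *$P[X,\omega_VX]=XX^*-X^*X$ and $\operatorname{str}(X\,\omega_VY)=\operatorname{tr}(XY^*)$.*

(b) *If $[X,Y]=[X,\omega_VY]=0$, then $XY=XY^*=0$.*

*Proof.* Part (a) follows from $PX=-XP$.

In (b), the hypotheses read $XY=-YX$ and $XY^*=Y^*X$. So $X$ anticommutes with the positive semidefinite operators $YY^*$ and $Y^*Y$. It maps an eigenspace with eigenvalue $t>0$ to the eigenspace with eigenvalue $-t$, which is zero. Hence $X$ kills the images of these two operators, which are the images of $Y$ and $Y^*$. ∎

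Part (b) forces commuting pieces of the odd part to act on orthogonal subspaces. This is the source of the direct sum in Theorem 1.

## 3. Positive structures

We use the following facts from [K1, Mu, IK].

**(F1)** Suppose $\mathfrak g$ is simple, $\mathfrak g_1$ is a nonzero completely reducible $\mathfrak g_0$-module, and $\mathfrak g$ has a nondegenerate even supersymmetric invariant form. Then $\mathfrak g$ is *basic*: it is $\mathfrak{sl}(m|n)$ with $m>n$, $\mathfrak{psl}(n|n)$ with $n\ge2$, $\mathfrak{osp}(m|2n)$, $D(2,1;a)$, $F(4)$ or $G(3)$. The form is unique up to a scalar.

**(F2)** For $\mathfrak{sl}$, $\mathfrak{psl}$ and $\mathfrak{osp}(2|2n)$, the module $\mathfrak g_1$ is the sum of its two irreducible graded pieces. In the other cases it is irreducible. The two pieces are non-isomorphic except for $\mathfrak{psl}(2|2)$. There $\mathfrak g_1=(\mathbb C^2\otimes\mathbb C^2)\otimes E$ with $\dim E=2$, and $SL(E)$ acts by automorphisms.

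By Schur's lemma, the even derivations vanishing on $\mathfrak g_0$ therefore form $\mathfrak{sl}(E)$ for $\mathfrak{psl}(2|2)$, $\mathbb CD$ in the other reducible cases, and $0$ in the irreducible cases. The derivation $D$ is inner except for $\mathfrak{psl}(n|n)$.

**(F3)** A basic algebra is its own universal central extension unless it is $\mathfrak{psl}(n|n)$. For $n\ge3$ that extension is $\mathfrak{sl}(n|n)$. For $n=2$ its centre is the $SL(E)$-module $Z=S^2E$.

Call a basic algebra *real* unless it is $D(2,1;a)$ with $a\notin\mathbb R$. On real basic algebras we normalise the form $(\,,)$ as follows. For $\mathfrak{sl}$, $\mathfrak{psl}$ and $\mathfrak{osp}$ it is a positive multiple of the supertrace form of the defining module, scaled so that $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. For the exceptional algebras it is real on the roots, with the sign specified in §4.2.

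A graded real structure $\omega$ is *positive for an invariant form $B$* if $B(x,\omega x)>0$ for all nonzero odd $x$. It is *positive* if this holds for the normalised form.

**Lemma 6.** *Let $\mathfrak g$ be basic.*

(a) *If $\omega$ is positive for some even invariant form $B$, then $\mathfrak g_0^\omega$ is compact, $\mathfrak g$ is real, and $\omega$ or $\omega^{-1}$ is positive.*

(b) *If $\mathfrak g$ is real, it has a positive structure $\omega_+$. Any two are conjugate by an automorphism, which can be taken inner unless $\mathfrak g=\mathfrak{psl}(n|n)$. No inner automorphism conjugates $\omega_+$ to $\omega_+^{-1}$.*

*Proof.* (a) The algebra $\mathfrak k=\mathfrak g_0^\omega$ acts faithfully on $\mathfrak g_1$ and preserves the inner product $B(x,\omega y)$. So $\mathfrak k$ is a compact form of $\mathfrak g_0$ whose centre acts with imaginary eigenvalues.

The invariant form $\overline{B(\omega x,\omega y)}$ agrees with $B$ on odd pairs $(x,\omega x)$, so it equals $B$. Thus $B$ is real on $\mathfrak k$. For $D(2,1;a)$, comparing the three simple ideals of $\mathfrak k$ shows that $a$ is real. In every case, restricting to a simple ideal of $\mathfrak k$ shows that $B$ is a real multiple of $(\,,)$. Finally, $\omega^{-1}=-\omega$ on $\mathfrak g_1$.

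(b) Choose a compact form $\mathfrak k$ of $\mathfrak g_0$ whose centre acts on $\mathfrak g_1$ with imaginary eigenvalues. It is unique up to inner automorphisms, and $(\,,)$ is real on it.

It generates a compact subgroup of $Sp(\mathfrak g_1)$, which lies in a maximal compact subgroup. Hence $\mathfrak k$ commutes with an antilinear map $J$ of $\mathfrak g_1$ satisfying
$$J^2=-1,\qquad (Jx,Jy)=\overline{(x,y)},\qquad (x,Jx)>0\quad(x\ne0).$$
For $A\in\mathfrak k$ we get $(A,[Jx,Jy])=([A,Jx],Jy)=\overline{(A,[x,y])}$. So $J$ and the conjugation of $\mathfrak g_0$ over $\mathfrak k$ together form a positive structure.

For uniqueness we use Cartan's argument. After an inner conjugation, two positive structures $\omega,\omega'$ agree on $\mathfrak g_0$. Then $\theta=\omega^{-1}\omega'$ is the identity on $\mathfrak g_0$. On $\mathfrak g_1$ it is positive self-adjoint for the inner product $(x,\omega y)$. Its real powers are automorphisms, as one checks on eigenvectors.

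From $(\omega\theta)^2=\omega^2$ we get $\omega\theta\omega^{-1}=\theta^{-1}$. Hence $\omega'=\theta^{-1/2}\omega\theta^{1/2}$. By (F2), the derivation $\log\theta$ is inner unless $\mathfrak g=\mathfrak{psl}(n|n)$.

The last assertion holds because inner automorphisms preserve $(\,,)$, and hence positivity. ∎

**The classical algebras.** On $\mathfrak{sl}(m|n)$, also when $m=n$, we take $\omega_+=\omega_{\mathbb C^{m|n}}$. This is entrywise conjugation composed with the automorphism $\tau:x\mapsto-x^{st}$, so it commutes with $\tau$. Hence $\mathbb C^{m|n}$ and its dual are unitary.

The algebra $\mathfrak{osp}(m|2n)$ is the fixed algebra of $\operatorname{Ad}(M)\tau$ for a real orthogonal even matrix $M$. It is therefore stable under $\omega_{\mathbb C^{m|2n}}$, whose restriction is positive. So $\mathbb C^{m|2n}$ is unitary.

**The algebras $\mathfrak e_j$.** On the odd part of $\mathfrak{psl}(2|2)$, Schur's lemma writes $\omega_+$ as a real structure on $\mathbb C^2\otimes\mathbb C^2$ tensored with a quaternionic structure on $E$. So $\omega_+$ commutes with a subgroup $SU(2)\subset SL(E)$.

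The structure $\omega_+$ lifts uniquely to the universal central extension, and $SU(2)$ acts on $Z^{\omega_+}\cong\mathbb R^3$ through $SO(3)$. All $\omega_+$-stable subspaces of $Z$ of codimension $j$ are therefore conjugate. We write $(\mathfrak e_j,\omega_+)$ for the quotient by such a subspace. In particular, $\mathfrak e_1\cong\mathfrak{sl}(2|2)$, compatibly with $\omega_+$.

A subspace of codimension $j$ in $\mathbb R^3$ is an intersection of $j$ planes. So $\mathfrak e_j$ embeds in $\mathfrak{sl}(2|2)^j$ for $j=2,3$, compatibly with $\omega_+$. Thus $\mathfrak e_2$ and $\mathfrak e_3$ are super-compact.

## 4. Proof of Theorem 3

A unitary $\mathfrak{psl}(n|n)$-module is a unitary $\mathfrak{sl}(n|n)$-module killed by the centre. So the assertion for $\mathfrak{psl}(n|n)$ follows from the first row of the table. Let $\mathfrak g$ be any other algebra in the table, and put $\omega=\omega_+$.

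### 4.1. Three tools

Let $\mathfrak h$ be the complexification of a maximal torus of $\mathfrak g_0^\omega$, so that $\omega\mathfrak g_\alpha=\mathfrak g_{-\alpha}$. Let $h_\alpha$ be dual to $\alpha$, and write $(\mu,\alpha)=\mu(h_\alpha)$. For $\mathfrak{sl}(n|n)$ we use the roots, root spaces and form of $\mathfrak{gl}(n|n)$.

Choose odd root vectors $x_\alpha$ with $(x_\alpha,\omega x_\alpha)=1$. They form an orthonormal basis of $\mathfrak g_1$ for the $\mathfrak g_0^\omega$-invariant inner product $(x,\omega y)$. Also $[x_\alpha,\omega x_\alpha]=h_\alpha$, and $\omega x_\alpha$ is $x_{-\alpha}$ times a scalar of modulus one.

In a unitary module, let $u$ have weight $\mu$ and *sign* $p$, meaning $Pu=pu$. Then $\|x_\alpha^*u\|=\|x_{-\alpha}u\|$, and Lemma 5(a) gives
$$\|x_{-\alpha}u\|^2-\|x_\alpha u\|^2=p\,(\mu,\alpha)\|u\|^2.\tag{1}$$
If $\alpha$ is isotropic, then $x_\alpha^2=0$. The positive semidefinite operator $x_\alpha x_\alpha^*+x_\alpha^*x_\alpha$ then has square $h_\alpha^2$, so
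$$(x_\alpha x_\alpha^*+x_\alpha^*x_\alpha)u=|(\mu,\alpha)|\,u.\tag{2}$$

Fix a positive system. Let $V$ be a nontrivial simple unitary module, with a highest vector $v$ of norm one, weight $\lambda$ and sign $p$. By the PBW theorem, $\lambda$ and $p$ determine all the products $\langle yv,y'v\rangle$ with $y,y'\in U(\mathfrak g)$. Hence they determine $V$.

**Lemma 7.**

(a) *We have $\|x_{-\alpha}v\|^2=p(\lambda,\alpha)\ge0$ for all positive odd roots $\alpha$. These numbers are not all zero.*

(b) *Let $\alpha,\beta$ be positive odd roots such that $\alpha-\beta$ is a positive root. If $(\lambda,\beta)\ne0$, then $p(\lambda,\alpha)\le p(\alpha,\beta)$.*

*Proof.* (a) Apply (1) to $v$. If all the numbers vanish, then $\mathfrak g_1v=0$. Since $\mathfrak g_1$ generates $\mathfrak g$, the module would be trivial.

(b) The vector $u=x_{-\beta}v$ is nonzero and has sign $-p$. Also $x_\alpha u=[x_\alpha,x_{-\beta}]v=0$. So (1) gives $-p(\lambda-\beta,\alpha)\ge0$. ∎

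**Lemma 8.** *Let $\alpha,\beta$ be isotropic roots such that $\gamma=\alpha-\beta$ is a root and $\mathfrak g_\alpha\oplus\mathfrak g_\beta$ is stable under $\mathfrak{sl}_2(\gamma)$. If a weight $\mu$ of $V$ satisfies $(\mu,\alpha)(\mu,\beta)<0$, then $\mu(\gamma^\vee)=\pm1$.*

*Proof.* Let $T$ be the sum of the operators in (2) for $\alpha$ and $\beta$. It does not depend on the choice of orthonormal basis of $\mathfrak g_\alpha\oplus\mathfrak g_\beta$. It therefore commutes with the compact form of $\mathfrak{sl}_2(\gamma)$, and so with $\mathfrak{sl}_2(\gamma)$.

Put $c=(\gamma,\gamma)/2=(\gamma,\alpha)=-(\gamma,\beta)$, and put $s=(\mu,\alpha)/c$, $t=-(\mu,\beta)/c$. Then $st>0$ and $s+t=\mu(\gamma^\vee)$. Exchanging $\alpha$ and $\beta$ if necessary, assume $s,t>0$.

The lowering operator is then injective on $V_\mu$, so $T$ has the same value on $V_\mu$ and $V_{\mu-\gamma}$. By (2),
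$$s+t=|s-1|+|t-1|.$$
Equivalently, $\min(s,1)+\min(t,1)=1$. This forces $s+t=1$. ∎

The third tool gives existence. Let $\mathfrak g\ne\mathfrak{sl}(n|n)$, and let $L$ be a simple module with real highest weight. The rules
$$P^\dagger=P,\qquad A^\dagger=-\omega A\ \ (A\in\mathfrak g_0),\qquad x^\dagger=\omega(x)P\ \ (x\in\mathfrak g_1)$$
define an antilinear anti-involution of $U(\mathfrak g)\rtimes\langle P\rangle$. The resulting conjugate dual of $L$ has the same highest weight and sign as $L$. So $L$ has a nondegenerate $\dagger$-invariant Hermitian form, its Shapovalov form. Identity (1) holds for this form whether or not it is definite.

**Lemma 9.** *If $L_0$ and $L_1$ are irreducible $\mathfrak g_0$-modules, then $L$ or $\Pi L$ is unitary.*

*Proof.* The form is $\mathfrak g_0^\omega$-invariant, so it is definite on each of the orthogonal spaces $L_0$ and $L_1$. Normalise it to be positive on $L_0$. If it is positive on $L_1$, we are done. Otherwise $\langle P\,\cdot,\cdot\rangle$ is positive definite. Passing to this form changes the sign of the adjoint of every odd operator. So $L$ is $\omega^{-1}$-unitary, and $\Pi L$ is $\omega$-unitary. ∎

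Any nontrivial module with $L_0$ and $L_1$ irreducible is simple. Otherwise $\mathfrak g_1$ would act in one direction only, and $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_1]$ would act as zero.

### 4.2. No other modules occur

We use throughout that $\lambda$ is dominant integral for $[\mathfrak g_0,\mathfrak g_0]$. We also use odd reflections: if $\beta$ is a simple isotropic root and $x_{-\beta}v\neq0$, then $x_{-\beta}v$ is a highest vector for the positive system with $\beta$ replaced by $-\beta$.

**The algebras $\mathfrak{sl}(m|n)$.** Use the order $\varepsilon_1>\dots>\varepsilon_m>\delta_1>\dots>\delta_n$, and put $c_{ij}=(\lambda,\varepsilon_i-\delta_j)$. These numbers determine $\lambda$. The difference $c_{ij}-c_{i+1,j}$ is a nonnegative integer independent of $j$. Likewise $c_{ij}-c_{i,j+1}$ is a nonnegative integer independent of $i$. Lemma 7 gives $pc_{ij}\ge0$ and
$$i<i',\ c_{i'j}\ne0\ \Longrightarrow\ pc_{ij}\le-p,\tag{3}$$
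$$j<j',\ c_{ij}\ne0\ \Longrightarrow\ pc_{ij'}\le p.\tag{4}$$

Suppose $p=1$. By (3), $c_{ij}=0$ for $i\ge2$. So $\lambda=k\varepsilon_1$ with $k$ a positive integer, which is the highest weight of $S^k\mathbb C^{m|n}$. If $n\ge2$, then (4) gives $k=1$.

Suppose $p=-1$ and $n\ge2$. By (4), $c_{ij}=0$ for $j<n$. So $c_{in}=-k$ for all $i$, with $k$ a positive integer, and (3) gives $k=1$. Thus $\lambda=-\delta_n$, the highest weight of the dual of $\mathbb C^{m|n}$.

Suppose $p=-1$ and $n=1$. Write $\alpha_i=\varepsilon_i-\delta_1$ and $c_i=c_{i1}$. Then $0\ge c_1\ge\dots\ge c_m$ and $c_m<0$. Reflection in $\alpha_m$ gives a highest vector of sign $+1$ and weight $\mu=\lambda-\alpha_m$.

Put $d_i=(\mu,\alpha_i)$. Then $d_i=c_i+1$ for $i<m$, and $d_m=c_m$. Lemma 7 for the new positive system gives $d_1\ge0$, and $d_i=0$ for $1<i<m$.

- If $d_1=0$, then $(c_i)=(-1,\dots,-1,-k)$ with $k$ a positive integer. This is the highest weight of the dual of $S^k\mathbb C^{m|1}$.
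- If $d_1>0$, Lemma 8 for $\alpha_1,\alpha_m$ gives $d_1-d_m=1$. So $0<d_1<1$. For $m\ge3$ this contradicts $d_1=d_1-d_2\in\mathbb Z$. Hence $m=2$ and $c_1=c_2=-s$ with $0<s<1$. We define $K_s$ to be the simple module with this highest weight and $p=-1$.

**The algebras $\mathfrak{osp}(m|2n)$.** Use the order $\delta_1>\dots>\delta_n>\varepsilon_1>\varepsilon_2>\dots>0$, and write $\lambda=\sum b_j\delta_j+\sum a_i\varepsilon_i$. The positive odd roots are $\delta_j+w$, where $w$ is a weight of $\mathbb C^m$.

Lemma 7(a) gives $-pb_j\ge|(\lambda,w)|$ for all $j$ and $w$. Since $b_1\ge\dots\ge b_n\ge0$ are integers and $V$ is nontrivial, we obtain
$$p=-1,\qquad b_1\ge1,\qquad b_j\ge|a_i|.$$

Let $n\ge2$. Take $\alpha=\delta_1+w$ and $\beta=\delta_2+w$, so that $p(\alpha,\beta)=-(w,w)$. The inequality of Lemma 7(b) fails, both for $w=\pm\varepsilon_i$ and for $w=0$. Hence $(\lambda,\delta_2+w)=0$ for all $w$, and $\lambda=k\delta_1$.

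For $m=1$, the weights $k\delta_1$ are those in the table, also when $n=1$. For $m\ge2$ and $n\geq 2$, Lemma 8 for the roots $\varepsilon_1\pm\delta_1$ gives $k=1$.

It remains to treat $n=1$ and $m\ge3$. Write $\delta=\delta_1$ and $b=b_1$. Take $\beta=\delta-\varepsilon_1$, for which $p(\lambda,\beta)=b+a_1>0$.

Let $m\ge4$. Lemma 7(b) with $\alpha=\delta\pm\varepsilon_2$ gives $b\mp a_2\le1$. So $b=1$, $a_2=0$, and $\lambda$ is $\delta$ or $\delta+\varepsilon_1$. In the second case $\lambda-\beta=2\varepsilon_1$ is a weight, and hence so is $\varepsilon_1-\varepsilon_2$. This contradicts Lemma 8 for the roots $\varepsilon_1-\delta$ and $\varepsilon_2-\delta$.

Let $m=3$, and write $\varepsilon=\varepsilon_1$. Lemma 7(b) with $\alpha=\delta$ gives $b=1$. So $\lambda$ is $\delta$, $\delta+\varepsilon/2$ or $\delta+\varepsilon$.

We exclude $\lambda=\delta+\varepsilon$. The operator $Q=\sum_{\alpha\text{ odd}}x_\alpha^*x_\alpha$ is independent of the orthonormal basis of $\mathfrak g_1$, so it commutes with $\mathfrak g_0$. The vector $u=x_{-\beta}v$ is even, of weight $2\varepsilon$, and highest for the order $\varepsilon>\delta>0$. It spans its weight space, and Lemma 7(a) gives $Qu=(2+2+0)u$.

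The $\mathfrak{so}(3)$-module generated by $u$ contains a unit vector $z$ of weight zero, and $Qz=4z$. By (2), all isotropic root vectors kill $z$. By (1), $\|x_\delta z\|=\|x_{-\delta}z\|$. So $y=x_\delta z$ has $\|y\|^2=2$.

On the other hand $x_\delta y=0$, because all weights of $V$ have $\delta$-coordinate at most $1$. As $y$ is odd of weight $\delta$, (1) gives $\|x_\delta^*y\|=\|y\|$. Therefore $\|y\|^2=\langle z,x_\delta^*y\rangle\le\|y\|$, a contradiction.

**The algebras $D(2,1;a)$, $a>1$.** The even roots are $\pm2\varepsilon_1,\pm2\varepsilon_2,\pm2\delta$, and the odd roots are $\pm\delta\pm\varepsilon_1\pm\varepsilon_2$. The vectors $\varepsilon_1,\varepsilon_2,\delta$ are orthogonal, with squares $1$, $a$, $-1-a$. Take $2\varepsilon_1$, $2\varepsilon_2$, $2\delta$ and $\delta\pm\varepsilon_1\pm\varepsilon_2$ as positive roots.

Write $\lambda=b\delta+l_1\varepsilon_1+l_2\varepsilon_2$, with nonnegative integer coefficients. Lemma 7(a) gives $p=-1$, $b\ge1$ and
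$$l_1+al_2\le b(1+a).\tag{5}$$
The root $\beta=\delta-\varepsilon_1-\varepsilon_2$ has $(\lambda,\beta)\neq0$. Lemma 7(b) with $\alpha=\beta+2\varepsilon_1$ and $\alpha=\beta+2\varepsilon_2$ gives
$$b(1+a)-l_1+al_2\le2,\qquad b(1+a)+l_1-al_2\le2a.$$
Adding these shows that $b=1$ and that both are equalities. So $l_1+1=a(l_2+1)$, and (5) becomes $al_2\le1$. Hence $l_2=0$, the number $a=l_1+1$ is an integer, and $\lambda=\delta+(a-1)\varepsilon_1$.

**The algebras $F(4)$ and $G(3)$.** Here $\mathfrak g_0=\mathfrak{sl}_2\oplus\mathfrak m$ with $\mathfrak m=\mathfrak{so}(7)$ or $G_2$. Let $\pm2\delta$ be the roots of $\mathfrak{sl}_2$. Take as positive odd roots the $\delta+w$, where $w$ is a weight of the spin module or of the seven-dimensional module, respectively. Let $\eta$ be the highest such $w$. Normalise the form to be positive on the roots of $\mathfrak m$. Then $(\delta,\delta)=-(\eta,\eta)$.

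Write $\lambda=b\delta+\lambda'$, with $b\in\mathbb Z_{\geq 0}$ and $\lambda'$ dominant for $\mathfrak m$. As before, $p=-1$ and $b\ge1$. The root $\beta=\delta-\eta$ has $(\lambda,\beta)\ne0$.

Let $\gamma$ be the short simple root of $\mathfrak m$. Lemma 7(b) with $\alpha=\beta+\gamma$ gives
$$b(\eta,\eta)+(\lambda',\eta-\gamma)\le(\eta,\gamma).$$
For $\mathfrak{so}(7)$ we have $\eta=\frac12(1,1,1)$ and $\gamma=(0,0,1)$. For $G_2$, the vectors $\eta$, $\gamma$ and $\eta-\gamma$ are positive short roots. In both cases $(\lambda',\eta-\gamma)\ge0$ and $(\eta,\gamma)<(\eta,\eta)$. This is a contradiction.

### 4.3. All listed modules occur

The defining modules and their duals were treated in §3.

**Symmetric powers.** Lemma 9 applies to $S^k\mathbb C^{m|1}=S^k\mathbb C^m\oplus S^{k-1}\mathbb C^m$ and to its dual. It also applies to the restriction of $S^k\mathbb C^{2n|1}$ to $\mathfrak{osp}(1|2n)\subset\mathfrak{gl}(2n|1)$, because symmetric powers of $\mathbb C^{2n}$ are irreducible under $\mathfrak{sp}(2n)$.

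**The modules $K_s$.** The highest vector $v$ spans a $\mathfrak g_0$-module, so $K_s$ is spanned by
$$v,\quad x_{-\alpha_1}v,\quad x_{-\alpha_2}v,\quad x_{-\alpha_1}x_{-\alpha_2}v.$$
These vectors have distinct weights, so they are orthogonal for the Shapovalov form. By (1) their squared norms are $1,s,s,s(1-s)$, which are all positive.

**The extra module of $\mathfrak{osp}(3|2)$.** By [K2], the simple module with highest weight $\lambda=b\delta+a_1\varepsilon$ is finite-dimensional when $b\in\mathbb Z_{\ge1}$ and $a_1\in\frac12\mathbb Z_{\ge0}$. If $\lambda+\rho$ is orthogonal to no isotropic root, its dimension is
$$2^3\prod_{\alpha\in\{2\delta,\,\varepsilon\}}\frac{(\lambda+\rho,\alpha)}{(\rho_0,\alpha)},\qquad \rho_0=\delta+\tfrac12\varepsilon,\quad\rho=\tfrac12(\varepsilon-\delta).$$
For $\lambda=\delta+\varepsilon/2$ this gives $8$. The vectors $v$ and $x_{\varepsilon-\delta}v$ are $\mathfrak g_0$-highest, of opposite parities, with weights $\delta+\varepsilon/2$ and $3\varepsilon/2$. Each generates a four-dimensional irreducible $\mathfrak g_0$-module. So Lemma 9 applies.

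**The module of $D(2,1;k)$.** Let $A_1,A_2,A_3$ be planes with symplectic forms $\{\,,\}$. For $u\in A_i$, let $\partial_u$ be the derivation of $S(A_i)$ with $\partial_uu'=\{u,u'\}$.

The algebra $D(2,1;k)$ has even part $\bigoplus\mathfrak{sl}(A_i)$ and odd part $A_1\otimes A_2\otimes A_3$. For $x=u_1\otimes u_2\otimes u_3$ and $x'=u_1'\otimes u_2'\otimes u_3'$, the bracket is
$$[x,x']=\kappa_2\kappa_3S_1+k\,\kappa_1\kappa_3S_2-(k+1)\kappa_1\kappa_2S_3,\tag{6}$$
where $\kappa_i=\{u_i,u_i'\}$ and $S_i=\frac12(u_i\partial_{u_i'}+u_i'\partial_{u_i})\in\mathfrak{sl}(A_i)$.

Put $L_0=S^kA_1\otimes A_2$ and $L_1=S^{k-1}A_1\otimes A_3$. Let $x$ act as $u_3\partial_{u_1}\partial_{u_2}$ on $L_0$, and as $-u_1u_2\partial_{u_3}$ on $L_1$. This assignment is $\mathfrak g_0$-equivariant.

On $S^jA_i$ we have the operator identities $u_i\partial_{u_i'}=S_i-\frac j2\kappa_i$ and $\partial_{u_i}\circ u_i'=S_i+\frac{j+2}2\kappa_i$. Therefore
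$$xx'|_{L_0}=-\kappa_3\big(S_1-\tfrac k2\kappa_1\big)\big(S_2-\tfrac12\kappa_2\big),\qquad xx'|_{L_1}=-\kappa_2\big(S_1+\tfrac{k+1}2\kappa_1\big)\big(S_3-\tfrac12\kappa_3\big).$$
Exchanging $x$ and $x'$ fixes each $S_i$ and negates each $\kappa_i$. Adding the two products gives (6). So $L$ is a module of dimension $(2k+2)|2k$, and Lemma 9 applies. This proves Theorem 3. ∎

## 5. Proof of Theorem 1

### Sufficiency

Each block has a faithful unitary module, by §3 and Theorem 3. We reverse the parity when the structure is $\omega_+^{-1}$. For $\mathfrak{sl}(m|n)$, $\mathfrak{sl}(1|1)$ and $\mathfrak{osp}(2|2n)$, choose the defining module. On it, $D$ is the commutator with a self-adjoint even operator $\hat D$.

Extend the chosen module of a block, or of a factor $\mathfrak{sl}(1|1)$, to $\mathfrak g$ as follows. An element of $\mathfrak a$ that acts as $tD$ is represented by $t\hat D$. In the case of a factor $\mathfrak{sl}(1|1)$, the algebra $\mathfrak c$ acts through its projection to that factor. All other pieces act as zero.

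These modules are unitary by condition 4. Their sum, together with a faithful unitary representation of the quotient $\mathfrak l\oplus\mathfrak a$, is faithful.

### Necessity

Let $\mathfrak g\subset\mathfrak{gl}(V)$ be stable under $\omega=\omega_V$, and put $B(x,y)=\operatorname{str}(xy)$. Orthogonal complements in $\mathfrak g$ refer to the inner product $\operatorname{tr}(xy^*)$. For this product, $(\operatorname{ad}A)^*=\operatorname{ad}A^*$ when $A$ is even, and $\omega$ is antiunitary. On $\mathfrak g_1$ the product equals $B(x,\omega y)$, by Lemma 5(a).

The Jacobi identity arguments in Steps 1 and 2 are akin to those in [AN, §3] and [Fi, §3].

**Step 1: splitting the odd part.** Put $\mathfrak d=[\mathfrak g_1,\mathfrak g_1]$, and let $U_0$ be the centraliser of $\mathfrak d$ in $\mathfrak g_1$. Write
$$\mathfrak g_1=U_0\oplus U_1\oplus\dots\oplus U_r$$
orthogonally, where each $U_i$ with $i\ge1$ is a minimal nonzero subspace stable under $\mathfrak d$ and $\omega$. Put $\mathfrak d_i=[U_i,U_i]$.

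The radical of $B$ on the subalgebra $\mathfrak d\oplus\mathfrak g_1$ is an ideal with zero odd part. It therefore commutes with $\mathfrak g_1$. For $i\ne j$ we have
$$B(\mathfrak d,[U_i,U_j])=B([\mathfrak d,U_i],U_j)=0,$$
so $[U_i,U_j]$ lies in this radical. The Jacobi identity now gives $[\mathfrak d_i,U_j]=0$ for $i\neq j$.

Thus $\mathfrak d$ and $\mathfrak d_i$ have the same image in $\operatorname{End}U_i$. By minimality, $[\mathfrak d_i,U_i]=U_i$ for $i\ge1$. For $A\in\mathfrak d_i$, $x\in U_i$ and $y\in U_j$ with $j\neq i$,
$$[[A,x],y]=[A,[x,y]]-[x,[A,y]]=0.$$
Hence $[U_i,U_j]=0$ whenever $i\ne j$.

Lemma 5(b) now shows that the operator products $U_iU_j$ vanish for $i\neq j$. Since $y^*=\omega(y)P$ for odd $y$, the subspaces $V^i=U_iV$ are mutually orthogonal. The algebra $\mathfrak s_i=\mathfrak d_i\oplus U_i$ maps $V$ into $V^i$. So the sum of the $\mathfrak s_i$ is direct:
$$\mathfrak d\oplus\mathfrak g_1=\mathfrak c\oplus\mathfrak s_1\oplus\dots\oplus\mathfrak s_r,\qquad\mathfrak c:=\mathfrak s_0.$$

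**Step 2: each $\mathfrak s_i$ with $i\ge1$ is a block.** The radical of $B$ on $\mathfrak s_i$ is
$$\mathfrak z=\{A\in\mathfrak d_i:[A,U_i]=0\},$$
which is central and $\omega$-stable. We show that $\bar{\mathfrak s}=\mathfrak s_i/\mathfrak z$ is simple.

Its even part acts faithfully on $U_i$. So a nonzero ideal $I$ has nonzero odd part, and contains an irreducible $\mathfrak d_i$-submodule $W\subset U_i$. By minimality, $U_i=W+\omega W$.

If $A\in\mathfrak d_i$ kills $W$, then so does its adjoint $-\omega A$. Hence $A$ kills $\omega W$, and $A\in\mathfrak z$. By invariance of $B$, the $B$-orthogonal of $[W,U_i]$ in the even part of $\bar{\mathfrak s}$ is therefore zero. So $I$ contains the whole even part, and then also $U_i$.

By (F1), $\bar{\mathfrak s}$ is basic. Its induced structure is positive for $B$, so by Lemma 6 it is conjugate to $\omega_+^{\pm1}$.

The algebra $\mathfrak s_i$ is a perfect central extension of $\bar{\mathfrak s}$, and lifts of automorphisms to perfect central extensions are unique. By (F3) and §3, $\mathfrak s_i$ is a real basic algebra, $\mathfrak{sl}(n|n)$, $\mathfrak e_2$ or $\mathfrak e_3$, with the structure $\omega_+^{\pm1}$. It has the faithful unitary module $V$, so Theorem 3 leaves only the blocks.

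**Step 3: the algebra $\mathfrak c$.** Its even part $\mathfrak d_0$ is central in $\mathfrak c$. Let $W$ be a simple unitary $\mathfrak c$-module on which $U_0$ has nonzero image $U$. By Schur's lemma, $[X,Y]=q(X,Y)\,1_W$ for a symmetric form $q$ on $U$.

Since $\omega^2=-1$ on $U$, we have $\dim U\ge2$. So there is a nonzero $X\in U$ with $q(X,X)=0$, that is, $X^2=0$. A nonzero nilpotent operator is not normal, so $q(X,\omega X)\ne0$ by Lemma 5(a). Thus $X$ and $\omega X$ span a nondegenerate plane.

If $Y\in U$ is $q$-orthogonal to this plane, Lemma 5(b) gives $YX=Y\omega(X)=0$. Then $Y[X,\omega X]=0$, so $Y=0$. Hence $U$ is this plane. It generates the Clifford algebra $\operatorname{End}(\mathbb C^{1|1})$. So $\dim W=1|1$, and the image of $\mathfrak c$ is $\mathfrak{sl}(1|1)$.

Decomposing $V$ under $\mathfrak c$ now gives an embedding
$$(\pi_1,\dots,\pi_N):\mathfrak c\to\mathfrak{sl}(1|1)^N$$
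compatible with the real structures, with each $\pi_j$ surjective. This is condition 3.

**Step 4: the rest of the even part.** The orthogonal complement of $\mathfrak d$ in $\mathfrak g_0$ is an $\omega$-stable ideal of $\mathfrak g_0$ commuting with $\mathfrak d$. Its real form is compact, so it equals $\mathfrak l\oplus\mathfrak a$ with $\mathfrak l$ semisimple and $\mathfrak a$ abelian. It preserves $U_0$ and each $U_i=[\mathfrak d_i,\mathfrak g_1]$, $i\ge1$. So it acts on every $\mathfrak s_i$ by derivations vanishing on the even part.

For blocks other than the extensions of $\mathfrak{psl}(2|2)$, (F2) shows that such a derivation is a multiple of $D$, or zero where $D$ is undefined.

For $\mathfrak e_j$, such a derivation is an element of $\mathfrak{sl}(E)$ annihilating a $j$-dimensional subspace of $Z^*\cong\mathfrak{sl}(E)$. The centraliser of a nonzero element of $\mathfrak{sl}_2$ is the line it spans. So these derivations form $\mathbb CD$ for $\mathfrak e_1=\mathfrak{sl}(2|2)$, and vanish for $\mathfrak e_2$ and $\mathfrak e_3$.

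For $\mathfrak c$, such a derivation preserves each symmetric form $\pi_j[\cdot,\cdot]$ on $U_0$. It therefore preserves the radical $U_0\cap\ker\pi_j$ of that form. On the quotient plane it acts as an element of $\mathfrak{so}(2)=\mathbb CD$.

In all cases the action has abelian image, so $\mathfrak l$ acts trivially. Finally, $\omega D=-D\omega$, so $tD$ commutes with $\omega$ only when $t$ is imaginary. This gives conditions 1 and 4. ∎

### Proof of Corollary 2

The even part of $\mathfrak c$ and the centres of the blocks are central in $\mathfrak g$. So if $\mathfrak g$ has zero centre, then $\mathfrak c=0$ by Step 3, and all blocks are simple. Each element of $\mathfrak a$ then acts on $\bigoplus\mathfrak s_i$ by an inner derivation, so it differs from an element of $\bigoplus\mathfrak s_i$ by a central element. Hence $\mathfrak a=0$. The converse is immediate from Theorem 1.

By Theorem 1, every super-compact structure preserves $\mathfrak l$ and each $\mathfrak s_i$. On $\mathfrak l$ there is one inner class, by Cartan's theorem. On each $\mathfrak s_i$ there are exactly two, by Lemmas 5(a) and 6. ∎

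### All unitary modules

The same arguments describe every simple unitary module $V$ of the algebra in Theorem 1, and hence every embedding in a unitary superalgebra.

By Lemma 5(b), the spaces $U_iV$ are mutually orthogonal submodules. So at most one of $\mathfrak c,\mathfrak s_1,\dots,\mathfrak s_r$ acts nontrivially. If none does, $V$ is an irreducible unitary representation of $\mathfrak l\oplus\mathfrak a$.

Otherwise let $W\subset V$ be a nontrivial simple submodule for that ideal. It is given by Theorem 3 or Step 3. For $\mathfrak e_2$ and $\mathfrak e_3$ this uses the fact that the central character has $\omega$-stable kernel, so that $W$ factors through a quotient $\mathfrak{sl}(2|2)$.

The derivation $D$, where defined, is implemented on $W$ by a self-adjoint operator: either $D$ is inner, or $W$ is a defining module or its dual. With Step 4, this extends $W$ to a unitary $\mathfrak g$-module. Let $F$ be the space of even maps $W\to V$ commuting with the ideal. By Schur's lemma, evaluation gives $V\cong W\otimes F$, and $F$ is an irreducible unitary representation of $\mathfrak l\oplus\mathfrak a$. Conversely, every such product is simple and unitary.

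## 6. Proof of Theorem 4

We use super Harish-Chandra pairs, as in [FG, §3]. Let $\tilde G_0$ be the simply connected group of $\mathfrak g_0$. The connected super-compact supergroups with Lie superalgebra $\mathfrak g$ correspond to the closed images of $\tilde G_0$ in nontrivial unitary modules.

The kernel of such an action acts trivially on $\mathfrak g$. It is not changed by dualising a summand, reversing its parity, or adding trivial summands. When the quotient by the kernel is a reductive algebraic group, the representation is algebraic and the image is closed. So it remains to read off the kernels from Theorem 3.

**$\mathfrak{sl}(m|n)$ with $m>n\ge2$, and $\mathfrak{osp}(m|2n)$.** All listed modules factor through the defining matrix group, except the $4|4$-dimensional module of $\mathfrak{osp}(3|2)$. On that module $SL_2\times SL_2$ acts faithfully.

**$\mathfrak{sl}(m|1)$ with $m\ge3$.** All listed modules factor through $SL(m|1)$. The elements acting trivially on $\mathfrak g$ are the scalars $z$ with $z^{m-1}=1$. Such a scalar acts on $S^k\mathbb C^{m|1}$ as $z^k$. So the possible kernels are exactly the groups $\mu_d$ with $d\mid m-1$.

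**$\mathfrak{sl}(2|1)$.** The even part $GL_2$ of $SL(2|1)$ acts faithfully on $\mathfrak g$. So the connected supergroups are the covers of $SL(2|1)$. The kernel of $\tilde G_0\to GL_2$ is infinite cyclic, generated by $\exp(2\pi ih_{\alpha_1})$. This generator acts on $K_s$ as $e^{-2\pi is}$. Thus $K_{1/d}$ is faithful for the $d$-fold cover, for every $d\ge2$.

The universal cover does not occur. Since $ih_{\alpha_1}\in\mathfrak g_0^\omega$, a closed embedding would place an infinite discrete subgroup inside a compact unitary group.

**$D(2,1;k)$.** The kernel on $(S^kA_1\otimes A_2)\oplus(S^{k-1}A_1\otimes A_3)$ consists of the $(z_1,z_2,z_3)\in\{\pm1\}^3$ with $z_1^kz_2=z_1^{k-1}z_3=1$. This is the stated group of order two.

Among the resulting even groups, the only simply connected ones are $Sp(2n)$ for $\mathfrak{osp}(1|2n)$ and $SL_2\times SL_2$ for $\mathfrak{osp}(3|2)$. ∎
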